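# Sharp decay of geometry for Fibonacci-like multimodal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji and Ma proved that the scaling factors of the twin principal nest decay exponentially, at an unspecified rate, for a class of cubic polynomials whose two critical points have equal return times. We prove decay for $C^2$ maps with any number of quadratic critical points, without assuming equal return times. We also find the optimal rate. For the Ji–Ma combinatorics, $\lim 2^{n/3}\lambda_n$ exists and is finite, and it is positive exactly when the combinatorics is eventually Fibonacci.

## 1. Introduction

### Setting

Let $f$ be a $C^2$ self-map of a compact interval, sending endpoints to endpoints, with a finite set $\mathrm{Cr}$ of $N\ge1$ critical points, all interior. We assume the following.

- Each $c\in\mathrm{Cr}$ is *quadratic*: near $c$ we have $f=f(c)\pm\zeta_c^2$, where $\zeta_c$ is a $C^2$ diffeomorphism. This holds if $f\in C^3$ and $f''(c)\ne0$.
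- All critical points have the same $\omega$-limit set $\omega$, and $\mathrm{Cr}\subset\omega$.

Take disjoint open intervals $I_0(c)\ni c$ whose union $\mathbf I_0$ is *nice*, meaning that the orbits of their endpoints avoid $\mathbf I_0$. Inductively, let $g_n$ be the first return map to $\mathbf I_{n-1}$, let $I_n(c)$ be the component of its domain containing $c$, and put $\mathbf I_n=\bigcup_c I_n(c)$. The scaling factors are
$$\lambda_n(c)=|I_n(c)|/|I_{n-1}(c)|,\qquad \lambda_n=\max_c\lambda_n(c).$$

We call $f$ *Fibonacci-like* if for all large $n$:

- **(H1)** $g_n(\mathrm{Cr})\cap\mathbf I_n=\emptyset$;
- **(H2)** $g_n(\mathbf I_n)\supset\mathbf I_n$;
- **(H3)** every component of the domain of $g_n$ that meets $\omega$ contains a point of $\mathrm{Cr}\cup g_n(\mathrm{Cr})$.

By (H2), each $I_{n-1}(c)$ contains exactly one point of $g_n(\mathrm{Cr})$. Let $J_n(c)$ be the return domain containing it. Write $g_{n+1}=g_n^{r_n(c)}$ on $I_{n+1}(c)$ and $g_{n+1}=g_n^{t_n(c)}$ on $J_{n+1}(c)$.

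Level $n$ is *Fibonacci* if $(r_n(c),t_n(c))=(2,1)$ for every $c$. The map is *synchronous* if, for all large $n$, the pair $(r_n(c),t_n(c))$ does not depend on $c$.

### Previous results

For one quadratic critical point, decay of geometry is known in general [JS, L1, GSS, S]. Lyubich and Milnor [LM] found the rate $2^{-n/3}$ for the unimodal Fibonacci map. With two quadratic critical points decay can fail [SV].

Ji and Ma [JM] introduced a class $\mathscr G$ of bimodal maps containing the Fibonacci maps of Vargas [V]. Its members satisfy (H1)–(H3), which correspond to conditions (3)–(5) of their Definition 1.1, and they are synchronous. Theorem 1 of [JM] says that a *cubic polynomial* in $\mathscr G$ satisfies $\lambda_n\le C\lambda^n$ for some $\lambda=\lambda(f)<1$.

Ji [J] notes that this proof does not extend directly to smooth maps. He also shows that the return maps of an odd Fibonacci bimodal map factor through a map with one critical point. The quasisymmetric rigidity theorem of [CvS] can transfer the estimate of [JM] to sufficiently smooth maps conjugate to those cubics, but it gives neither a rate nor new combinatorics.

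### New results

**Theorem.** *Let $f$ be Fibonacci-like, and let $k_n$ be the number of non-Fibonacci levels below $n$.*

1. *There are $C,\epsilon>0$ such that $\lambda_n\le C\exp(-\epsilon n-\epsilon e^{\epsilon k_n})$.*
2. *If all large levels are Fibonacci, there is $A\in(0,\infty)$ such that $2^{n/3}\lambda_n(c)\to A$ for every $c$.*
3. *Otherwise $2^{n/3}\big(\prod_c\lambda_n(c)\big)^{1/N}\to0$. If in addition $f$ is synchronous, then $2^{n/3}\lambda_n\to0$.*

**Corollary.** *Let $f\in\mathscr G$ have only non-degenerate critical points; for example, let $f$ be a cubic polynomial. Then $\lambda_n\le C\,2^{-n/3}$. The limit of $2^{n/3}\lambda_n$ exists, and it is positive if and only if $(r_n,t_n)=(2,1)$ for all large $n$. In particular the constant $2^{-1/3}$ is optimal.*

Thus we remove three hypotheses of [JM]: that $f$ is a polynomial, that it is bimodal, and that it is synchronous. The last matters even for cubics. The construction in [JM, Proposition 2] adjusts the two critical values independently, so it also allows $t_n\equiv1$ with unrelated even values of $r_n$ at the two critical points. We do not use this remark.

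**Method.** The overall scheme comes from [LM, L1]: a starting condition, an Epstein limit, and quasiconformal invariance of decay. Step 2 of §5 adapts an argument of Lyubich and Yampolsky [LY]. Two ingredients handle several unsynchronized critical points. One is a mixing lemma (Lemma 1). The other is a product $\Sigma_n$ over all critical points, which is a real relative of Lyubich's asymmetric modulus [L2]. No result of [JM] is used in the proof of the Theorem.

## 2. Towers

### Hyperbolic geometry

For intervals $K\subset T=(\alpha,\beta)$, the hyperbolic length of $K$ in $T$ is
$$|K|_T=\int_K\frac{(\beta-\alpha)\,dx}{(x-\alpha)(\beta-x)}.$$
If $K\subset T\subset T'$, then
$$|K|_{T'}\le\tanh(|T|_{T'}/4)\,|K|_T.\tag{1}$$

A diffeomorphism $h$ is *$\eta$-good* if $e^{|hK|_{hT}}-1\le e^\eta(e^{|K|_T}-1)$ for all $K\subset T$ in its domain. This implies $|hK|_{hT}\le e^\eta|K|_T$.

We use the real Koebe principle (cf. [MS, Ch. IV]): if $h$ is $\eta$-good on $(-1,1)$, then
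$$|h'(x)/h'(y)|\le e^{2\eta}\Big(\frac{1+s}{1-s}\Big)^2\qquad(|x|,|y|\le s).$$
To see this, let $K$ or a component of $T\setminus K$ shrink to a point. This compares both derivatives with the slope of the chord from $x$ to $y$.

Put $\mathbb C_T=(\mathbb C\setminus\mathbb R)\cup T$. A diffeomorphism $h:T\to T'$ is *Epstein* if it extends to a univalent map $\mathbb C_T\to\mathbb C_{T'}$. Restrictions and compositions of Epstein maps are Epstein.

Let $\angle(z,T)$ be the angle under which $T$ is seen from $z$. Note that $\operatorname{dist}(z,T)\le|T|/\angle(z,T)$. By the Schwarz lemma, an Epstein map is $0$-good and satisfies
$$\angle(hz,hT)\ge\angle(z,T).\tag{2}$$

### Definition of a tower

A *tower* has one copy of $\mathbb R$ for each $c\in\mathrm{Cr}$. At each level $n$ it has:

- intervals $I_n(c)=(-x_n(c),x_n(c))$ and open intervals $J_n(c)\subset I_{n-1}(c)\setminus I_n(c)$, called the *domains* of level $n$;
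- permutations $\pi_n,\tau_n$ of $\mathrm{Cr}$ that generate a transitive group;
- diffeomorphisms $\phi_{n,c}:I_{n-1}(\tau_nc)\to J_n(c)$ and $\psi_{n,c}:I_{n-1}(\pi_nc)\to(-y_n(c),x_n(c)^2)$, where $y_n(c)>0$;
- integers $p=p_n(c)\ge1$ and $q=q_n(c)\ge0$ with $p\ne q$.

Given $n$ and $c$, put
$$e_i=\tau_n^i\pi_nc,\qquad\Phi_k=\phi_{n,e_0}\circ\dots\circ\phi_{n,e_{k-1}},\qquad L_k=\Phi_k(I_n(e_k)).$$
We require:

- **(T1)** $\pi_{n+1}c=e_p$, $\ \tau_{n+1}c=e_q$, $\ \psi_{n+1,c}=\psi_{n,c}\circ\Phi_p$, and $\phi_{n+1,c}^2=\psi_{n,c}\circ\Phi_q$;
- **(T2)** $\psi_{n,c}\ge0$ on $I_n(e_0)$.

Here $\phi^2$ is the square, not the iterate. Note that (T1) extends $\psi_{n+1,c}$ and $\phi_{n+1,c}^2$ to components of $\mathbf I_{n-1}$. We set $g_n=\phi_{n,c}^{-1}$ on $J_n(c)$ and $g_n(x)=\psi_{n,c}^{-1}(x^2)$ on $I_n(c)$.

A Fibonacci-like map defines a tower in the coordinates $\zeta_c=\pm|f-f(c)|^{1/2}$, once finitely many levels are discarded. Indeed:

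- (H2) gives (T2) and shows that $\pi_n$ is onto.
- By (H3), the critical orbits meet $\mathbf I_{n-1}$ only in the domains of level $n$. This gives (T1) with $p=r_n(c)-1$ and $q=t_n(c)-1$.
- (H1) gives $p\ge1$ and $p\neq q$.
- Since $\pi_{n+1}c=\tau_ne_{p-1}$ and $\pi_{n+1}$ is onto, $\tau_n$ is onto.
- Transitivity holds because every critical orbit visits every $I_{n-1}(e)$.

From now on $\lambda_n(c)=x_n(c)/x_{n-1}(c)$. Proposition 4 shows that $|I_n(c)|\to0$, so this changes the scaling factors only by factors tending to $1$.

**Units.** At level $n$ we measure lengths in copy $e$ in units of $x_{n-1}(e)$, oriented so that $J_n(e)$ is positive. We measure values of $\psi_{n,c}$ in units of $x_n(c)^2$. Then
$$I_n(e)=(-\lambda,\lambda),\qquad J_n(e)=(a,b)\ni v,$$
where $v$ is the critical value of $g_n$ in this copy. In copy $e_0$, (T2) shows that $\psi=\psi_{n,c}$ is decreasing, and
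$$\psi(-1)=1,\qquad\psi(v)=0,\qquad v\in L_p,\qquad L_q\subset(-\lambda,v).\tag{3}$$

### Mixing

The *parents* of $I_{n+1}(c)$ are $I_n(e_p)$, $J_n(e_0)$ and $J_n(e_{p-1})$. The only parent of $J_{n+1}(c)$ is $I_n(e_q)$.

**Lemma 1.** *Every domain of level $n$ is an ancestor of every domain of level at least $n+3N$.*

*Proof.* Fix a domain of level $n$. Let $A_m$ and $B_m$ be the sets of $c$ for which $I_m(c)$, respectively $J_m(c)$, descends from it. Then $A_{n+1}\ne\emptyset$, and
$$\pi_{m+1}A_{m+1}\supset A_m\cup\tau_mB_m,\qquad\pi_mA_{m+1}\supset B_m,\qquad\tau_{m+1}B_{m+1}=A_m.$$
So $|A_m|$ is nondecreasing, and
$$\pi_{m+2}A_{m+2}\supset A_{m+1}\cup A_m,\qquad\tau_{m+1}\pi_{m+1}A_{m+2}\supset A_m.$$
Suppose $m>n$ and $|A_{m+3}|=|A_m|$. Then $A_m=A_{m+1}=A_{m+2}$, and this set is invariant under $\pi_{m+1}$ and $\tau_{m+1}\pi_{m+1}$. By transitivity it equals $\mathrm{Cr}$. Hence $A_m=\mathrm{Cr}$ for $m\ge n+3N-2$, and then also $B_{m+1}=\mathrm{Cr}$. ∎

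For a domain $X$ of level $n$, let $\|X\|$ be its hyperbolic length in the component of $\mathbf I_{n-1}$ containing it. Let $\delta_n$ be the largest of these $2N$ numbers. Let $\eta_n\in[0,\infty]$ be the least number such that all maps $\Phi_k$ and $\psi_{n,c}\circ\Phi_k$ of level $n$, for $k\ge0$, are $\eta_n$-good.

A tower is *Epstein* if all its maps $\phi,\psi$ are Epstein. In that case $\eta_n=0$.

**Lemma 2.** *Let $(X,L)$ be $(I_{n+1}(c),L_p)$ or $(J_{n+1}(c),L_q)$. Let $s$ be the hyperbolic length of $\psi_{n,c}(L)$ in the range of $\psi_{n,c}$. Then $\|X\|\le4(s+\sqrt s)$.*

*Proof.* Enlarge the range to $(-\infty,1)$. If $X=(-\lambda,\lambda)$, then $\lambda^2\le-\log(1-\lambda^2)\le s$, and $\|X\|=4\log(1+\lambda)-2\log(1-\lambda^2)$. If $X=(a,b)$, then $(b-a)^2\le\log\frac{1-a^2}{1-b^2}\le s$, and $\|X\|=\log\frac{1-a^2}{1-b^2}+2\log\frac{1+b}{1+a}$. ∎

If $Y$ is a parent of $X$, then $L\subset\Phi_k(Y)$ for some $k$, so $s\le e^{\eta_n}\|Y\|$. Suppose $\eta_m\le1$ for $m\ge n$. Lemmas 1 and 2 then give $C,\gamma>0$, depending only on $N$, such that
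$$\delta_{n+1}\le C\delta_n^{1/2}\ \text{ if }\delta_n\le1,\qquad\delta_{n+3N}\le C\|Y\|^\gamma\ \text{ if $Y$ has level $n$ and }\|Y\|\le1.\tag{4}$$

## 3. Real bounds

In this section constants depend on $f$ and the nest.

**Lemma 3.** *Let $h$ be a diffeomorphic inverse branch of an iterate of $f$ on $T$, and let $K\subset T$. Let $T_i,K_i$ be their successive pullbacks, starting with $T,K$. Then:*

1. *$|hK|_{hT}\le|K|_T+C\sum|K_i|$;*
2. *$h$ is $C\sum|T_i|$-good;*
3. *$h$ is uniformly within hyperbolic distance $C\sum|T_i|$ of an Epstein map $T\to hT$.*

*The same holds in the coordinates $\zeta_c$.*

*Proof.* On each closed lap, $f=P\circ\xi$, where $\xi$ is a $C^2$ diffeomorphism and $P$ is, up to an affine map, a monotone branch of $\sin x$ or $x^2$. The inverse $P^{-1}$ is Epstein, so it causes no error.

Write $\xi[x,y]$ for the difference quotient. The function $\log|\xi[x,y]|$ is Lipschitz. Let $K_i^\pm$ be the components of $T_i\setminus K_i$. Then
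$$e^{|K_i|_{T_i}}=\frac{|K_i^-\cup K_i|\,|K_i\cup K_i^+|}{|K_i^-|\,|K_i^+|},\qquad e^{|K_i|_{T_i}}-1=\frac{|K_i|\,|T_i|}{|K_i^-|\,|K_i^+|}.$$
So $\xi$ changes the logarithm of the first expression by $O(|K_i|)$ and that of the second by $O(|T_i|)$. This proves 1 and 2.

For 3, replace each factor $\xi^{-1}$ by the affine map with the same domain, range and orientation. If $T_i=(\alpha,\beta)$, this moves points by hyperbolic distance $|\log(\xi[\alpha,x]/\xi[x,\beta])|=O(|T_i|)$. These errors at most add up, because Epstein maps do not expand hyperbolic distances. The charts $\zeta_c$ are treated like $\xi$. ∎

**Proposition 4.** *In the tower of $f$, $\delta_n$ is bounded for large $n$, and $\eta_n\to0$ exponentially.*

*Proof.* A *landing domain* of $\mathbf I_n$ is a component of $\bigcup_{k\ge0}f^{-k}\mathbf I_n$. It is mapped diffeomorphically onto a component of $\mathbf I_n$, through pairwise disjoint landing domains.

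*One bounded domain.* Put $\sigma_n(e)=1-\lambda_n(e)$ and $\bar\sigma_n=\max_e\sigma_n(e)>0$. Let $e=\pi_nc$. Apply Lemma 3(1) to the extension of $\psi_{n,c}$, with $T=(-1,1/\lambda_{n-1}(e))$ and $K=L_p\subset(\lambda_n(e),1)$. The intervals $K_i$ are disjoint, so
$$1-\lambda_{n+1}(c)^2\ge C^{-1}e^{-|K|_T}\ge\frac1{2C}\cdot\frac{1-\lambda_{n-1}(e)}{1-\lambda_{n-1}(e)\lambda_n(e)}\ge\frac1{2C}\cdot\frac{\sigma_{n-1}(e)}{\sigma_{n-1}(e)+\sigma_n(e)}.$$
Since $\pi_n$ is onto, $\bar\sigma_{n+1}\ge\kappa\,\bar\sigma_{n-1}/(\bar\sigma_{n-1}+\bar\sigma_n)$ for some $\kappa>0$. Considering separately the cases $\bar\sigma_n\le\bar\sigma_{n-1}$ and $\bar\sigma_n>\bar\sigma_{n-1}$, we get
$$\max(\bar\sigma_n,\bar\sigma_{n+1})\ge\min\{\kappa/2,\ \max(\bar\sigma_{n-1},\bar\sigma_n)\}.$$
So among any two consecutive levels there is a domain of uniformly bounded hyperbolic length.

*All domains.* Let $Y$ be a parent of $X$. The interval $L$ of Lemma 2 equals $\Phi_k(K)$ for a landing domain $K\subset Y$ of $\mathbf I_n$. Lemma 3(1) gives $s\le\|Y\|+C$. Lemmas 1 and 2 now bound $\delta_n$ for large $n$.

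*Distortion.* Let $\ell_n$ be the total length of the landing domains of $\mathbf I_n$ that meet $\omega$. Inside a landing domain $E$ of $\mathbf I_{n-1}$, they lie in the pullbacks of one $I_n(e)$ and one $J_n(e)$. By Lemma 3, these two pullbacks have bounded hyperbolic length in $E$. So the fraction of $E$ that they fill is bounded away from $1$, and $\ell_n\to0$ exponentially.

For a single map $\phi_{n,e}$ or $\psi_{n,e}$ we have $\sum|T_i|\le2\ell_{n-1}$. By (1) and Lemma 3(2), there is $\rho<1$ such that, for large $n$ and all $k\ge1$,
$$\text{the range of }\Phi_k\text{ has hyperbolic length at most }C\rho^k\text{ in }I_{n-1}(e_0).\tag{5}$$
By Lemma 3(2) again, the pullbacks of this range along one further map $\phi$ or $\psi$ have total length at most $C\rho^k\ell_{n-1}$. Summing over $k$ gives $\eta_n\le C\ell_{n-1}$. ∎

## 4. One small domain forces decay

This section applies to any tower. Constants depend only on $N$, and $\delta_*$ is a sufficiently small such constant. At level $n$, in each copy, put
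$$\nu=\frac{b-a}2,\qquad u=\frac\lambda b\le1,\qquad w=\frac\nu b\le1.$$
Note that $u\nu=\lambda w$ and $\nu\le w$. In the next lemma, primes denote level $n+1$, in copy $c$ unless another copy is shown.

**Lemma 5.** *Suppose $\delta_m\le\delta\le\delta_*$ and $\eta_m\le\eta\le\delta_*$ for $n-2\le m\le n$. Then $b\le3/4$ at levels $n$ and $n+1$, and the following hold.*

**(a)** *$b'^2\le\frac{b(e_0)}{1+b(e_0)}+C(\delta+\eta)$. If $q\ge1$, then $b'^2\le C\delta$.*

**(b)** *$\nu'^2\le Cw'\lambda(e_q)$ and $\lambda'^2\le C\nu(e_0)\lambda(e_p)$. For $0<i<p$, also $\lambda'^2\le C\nu(e_0)\nu(e_i)\lambda(e_p)$.*

**(c)** *If $q<p$, then $w'\le Cu(e_q)$ and $u'^2\le Cw(e_q)\lambda(e_p)$. The last bound gains a factor $\delta$ if $p\ge q+2$.*

**(d)** *If $q>p$, then $w'\le Cw(e_p)\lambda(e_q)$ and $u'^2\le Cu(e_p)$.*

**(e)** *Suppose $(p,q)=(1,0)$ and $\varepsilon=\delta+\eta+u(e_0)+w(e_0)$ is small. Then, up to factors $1+O(\varepsilon)$, we have $v(e_0)\approx b(e_0)$ and*
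$$w'\approx\frac{u(e_0)}2,\qquad b'^2\approx\frac{b(e_0)}{1+b(e_0)},\qquad\lambda'^2\approx\nu(e_0)\lambda(e_1)\frac{1+v'(e_1)}{1+v(e_0)}.$$

*Proof.* By (T1) and Koebe, the maps $\psi$ and $\phi^2$ of levels $n-1$ and $n$ have distortion $1+O(\delta+\eta)$. By (3),
$$|D\psi_{n,c}|=\frac{1+O(\delta+\eta)}{1+v(e_0)}.\tag{6}$$
Now (a) follows from (3), since $L_q\subset J_n(e_0)$ when $q\ge1$. The same argument applies one level earlier. Hence $b\le3/4$ at levels $n$ and $n+1$.

On $W=[-3/4,3/4]$, all maps $\Phi_k$ have uniformly bounded distortion. In particular $|D\phi|\le C\nu$ on $W$, so
$$|L_k|\le2\lambda(e_k)\prod_{i<k}C\nu(e_i),$$
and each factor $C\nu(e_i)$ is at most $1$. Also $\phi\ge b/3$ on $W$, because $\phi^2$ is almost affine.

Let $d$ be the distance from $v(e_0)$ to the far end of $L_q$. By (6),
$$b'^2\asymp d,\qquad\nu'b'\asymp b'^2-a'^2\asymp|L_q|,\qquad\lambda'^2\le C|L_p|.$$
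This gives (b). It also gives $w'\le C|L_q|/d$ and $u'^2\le C|L_p|/d$.

To estimate these two ratios, put $j=\min(p,q)$ and apply $\Phi_j^{-1}$, which changes them by bounded factors. One of $L_p,L_q$ becomes $I_n(e_j)$. The other becomes an interval $\tilde L\subset\phi_{n,e_j}(W)$ of length at most $C\nu(e_j)\lambda(e_{\max(p,q)})$, with an extra factor $\delta$ if $|p-q|\ge2$.

The distance $d$ becomes at least $b(e_j)/12$:

- If $q<p$, the critical value is sent into $\tilde L$, so to a point at least $b(e_j)/3$.
- If $q>p$, it is sent to a critical value of $g_{n+1}$, which has modulus at most $\frac34\lambda(e_j)$. All points of $\tilde L$ are at least $\max(\lambda(e_j),b(e_j)/3)$.

This proves (c) and (d).

In case (e), $L_q=(-\lambda,\lambda)$. So (6) gives $b'^2\approx(v+\lambda)/(1+v)$ and $1-a'^2/b'^2\approx2\lambda/(v+\lambda)\approx2u$, with unprimed quantities taken at $e_0$. These yield the first two formulas.

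For the third, consider the segment from the critical value of $g_{n+1}$ in $I_n(e_1)$ to the opposite end of $I_n(e_1)$. It has length $\lambda(e_1)(1+v'(e_1))$, and $\psi_{n,c}\circ\phi_{n,e_0}$ maps it onto $(0,\lambda'^2)$. Since $|D\phi_{n,e_0}|\approx\nu(e_0)$, the formula follows from (6). ∎

Define
$$\Sigma_n=\prod_{e}\frac{\lambda_n(e)^2\,w_n(e)}{1+v_n(e)},\qquad R_n=\frac{\Sigma_{n+1}}{\Sigma_n}.$$
Level $n$ is Fibonacci when $(p,q)=(1,0)$ for all $c$. Call $n$ *calm* if levels $n-2,n-1,n$ are all Fibonacci.

**Lemma 6.** *Suppose $\delta_m\le\delta\le\delta_*$ and $\eta_m\le\eta\le\delta_*$ for $n-5\le m\le n$. Then:*

1. *$R_n\le C$.*
2. *If $n$ is calm, Lemma 5(e) applies with $\varepsilon=O(\sqrt\delta+\eta)$, and $R_n=2^{-N}(1+O(\sqrt\delta+\eta))$.*
3. *If $n$ is not Fibonacci, then $\min(R_n,R_{n-2})\le C\delta^{1/6}$.*

*Proof.* Lemma 5(b)–(d) and the identity $u\nu=\lambda w$ give
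$$\lambda'^2w'\le C\,\lambda(e_p)\lambda(e_q)w(e_0)\,G_c,\qquad
G_c=\begin{cases}1,&q=0,\ p=1,\\ \delta,&q=0,\ p\ge2,\\ w(e_{\min(p,q)}),&q\ge1.\end{cases}$$
The maps $c\mapsto e_p$, $c\mapsto e_q$ and $c\mapsto e_0$ are the permutations $\pi_{n+1}$, $\tau_{n+1}$ and $\pi_n$. Multiplying over $c$ therefore gives
$$R_n\le C\min_cG_c.\tag{7}$$
This proves 1.

If $n$ is calm, Lemma 5(c) gives $u_{n-1},u_n,w_n\le C\sqrt\delta$ in every copy. Lemma 5(e) then gives
$$\lambda'^2w'\approx\tfrac12\,\lambda(e_0)\lambda(e_1)w(e_0)\,\frac{1+v'(e_1)}{1+v(e_0)}.$$
Multiplying over $c$ proves 2.

For 3, by (7) we may assume that $w_n(e)>\delta^{1/6}$ for some $e$. We trace this back two levels using Lemma 5(c),(d).

- We must have $q_{n-1}(e)<p_{n-1}(e)$, since otherwise $w_n(e)\le C\delta$. Hence $u_{n-1}(e')\ge\delta^{1/6}/C$ for some $e'$.
- We must have $q_{n-2}(e')>p_{n-2}(e')$, since otherwise $u_{n-1}(e')^2\le C\delta$. Hence $u_{n-2}(e'')\ge\delta^{1/3}/C$, where $e''$ is the index $e_p$ of this step.

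On the other hand, Lemma 5(c),(d) at level $n-3$ give $u_{n-2}w_{n-2}\le C\sqrt\delta$ in every copy. So $w_{n-2}(e'')\le C\delta^{1/6}$. This number is $G_{e'}$ at level $n-2$, and (7) gives $R_{n-2}\le C\delta^{1/6}$. ∎

**Proposition 7.** *There is $s_*=s_*(N)>0$ with the following property. Suppose $\eta_n\le\delta_*$ for all $n\ge n_1$, and some domain $Y$ of level $n_1$ has $\|Y\|\le s_*$. Then $\delta_n\to0$ exponentially. Moreover, there is $\gamma_1>0$ such that for all large $n\le n'$,*
$$\Sigma_{n'}\le C(2/3)^{n'-n}\Sigma_n,\qquad\delta_{n+3N}\le C\Sigma_n^{\gamma_1}.\tag{8}$$

*Proof.* Consider a run of levels on which Lemma 6 applies with $\delta=\eta=\delta_*$. Calm levels have $R_n\le2/3$. Let $k$ be the number of levels $j$ in the run with $R_j\le C\delta_*^{1/6}$.

Apart from the first four levels of the run, every non-calm $n$ has such a $j$ in $[n-4,n]$. So there are at most $5k+4$ non-calm levels, and over the run
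$$\prod\tfrac32R_n\le(2C)^{5k+4}(2C\delta_*^{1/6})^k\le(2C)^4$$
if $\delta_*$ is small. This is the first inequality of (8) on the run.

Since $b\le3/4$, we have $\|I_n(e)\|\le C\lambda_n(e)$ and $\|J_n(e)\|\le Cw_n(e)$. So some domain of level $n$ has hyperbolic length at most $C\Sigma_n^{1/(3N)}$. Now (4) gives the second inequality of (8) for $n$ in the run.

It remains to find an infinite run. Put $m=n_1+3N+5$. If $s_*$ is small, (4) gives $\delta_n\le\delta_*$ for $m-5\le n\le m+3N$, and makes $\Sigma_m$ as small as we wish. Suppose $\delta_j\le\delta_*$ for $m-5\le j\le n$, where $n\ge m+3N$. Then
$$\delta_{n+1}\le C\Sigma_{n+1-3N}^{\gamma_1}\le C'\Sigma_m^{\gamma_1}\le\delta_*.$$
So the run starting at $m$ never ends, and (8) gives exponential decay. ∎

## 5. Bounded geometry is impossible

**Proposition 8.** *In the tower of $f$, $\delta_n\to0$ exponentially.*

Suppose not. By Propositions 4 and 7, we have $s_*\le\|X\|\le C$ for all domains $X$ of large level. We derive a contradiction in four steps. Constants may now depend on $f$.

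### Step 1. An Epstein limit

The numbers $\lambda$ and $1-\lambda$ are bounded below. By (5) and Lemma 2, $p$ and $q$ are bounded, say by $k_*$. By (T1) and Koebe, $\psi$ and $\phi^2$ have bounded distortion.

By (3), the maps $\psi$ are therefore uniformly bi-Lipschitz in our units, and $1-b$ is bounded below. Hence $b-a\asymp\|J\|$ is bounded below. As $a\ge\lambda$, the maps $\phi$ are uniformly bi-Lipschitz too.

Rescale each copy by $1/x_m(c)$, rename level $m+n$ as level $n$, and let $m\to\infty$. Along a subsequence, the combinatorial data of each level stabilize and the maps converge uniformly. The limit is a tower with levels $n\in\mathbb Z$ and the same bounds. It is Epstein, by Lemma 3(3), the fact that $\ell_m\to0$, and the theorems of Montel and Hurwitz.

We work with this tower for the rest of the section, with one copy of $\mathbb C$ for each $c$.

The closures of $I_{n+1}(c)$ and $J_{n+1}(c)$ are disjoint. Indeed, with $j=\min(p,q)$, the map $\Phi_j^{-1}$ sends one of $\overline{L_p},\overline{L_q}$ to $\overline{I_n(e_j)}$ and the other into the open interval $J_n(e_j)$.

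### Step 2. Complex pullbacks

In each copy, let $D_n=\{|z|<x_n\}$, and let $H_n$ be the open half of $D_{n-2}$ on the side of $J_n$. Let
$$Z_n=\{|z|\le C_0x_n,\ |\operatorname{Im}z|\ge x_n/C_0\},$$
where $C_0$ is large. Write $\chi_{n,c}=\pm\sqrt{\psi_{n,c}}$. In this step all maps are applied to nonreal points.

By (T1), (3) and Step 1, there is a fixed interval $T_*=(-C,1-\kappa)$, with $\kappa>0$, such that
$$\psi_{n,c}(H_n\cap\mathbb R)\subset x_n(c)^2\,T_*,\qquad\psi_{n,c}(I_{n-1})\subset x_{n-1}(c)^2\,T_*.\tag{9}$$
Every point of $H_n$ sees $H_n\cap\mathbb R$ at angle at least $\pi/4$. For each $\theta>0$, the set
$$\Omega_\theta=\{z:\angle(z^2,T_*)\ge\theta\}$$
is relatively compact in $\mathbb C_{(-1,1)}$, and lies in $\{|z|\le C\theta^{-1/2}\}$.

These facts and (2) give, for large $C_0$,
$$\chi_m(H_m)\subset D_m\cup Z_n\quad(m=n-1,n-2),\qquad\phi_n(D_{n-2})\subset H_n\cup Z_n.\tag{10}$$
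For the second inclusion, write $\phi_n=\chi_{n-1}\circ\Phi_q$. The map $\Phi_q$ sends $D_{n-2}$ into $D_{n-2}$ by (2). Now use the second part of (9), and note that $\phi_n$ takes values in the half-plane on the side of $J_n$.

**Claim.** *Let $\Phi$ be a composition of $k$ maps $\phi$ of level $n$, with $1\le k\le k_*$, defined in copy $e$. For nonreal $z$, either $\Phi(z)\in H_n$, or*
$$\angle(\Phi z,\Phi T)\ge\frac{|T|}{C_1\max(|z|,x_n(e))}\quad\text{for every interval }T\subset I_{n-1}(e).\tag{11}$$

*Proof.* The compositions $\Phi$ are uniformly bi-Lipschitz in our units. So we can fix $C_1$ such that (11) holds whenever $\Phi(z)\in Z_n$. By (2), the estimate (11) persists when further Epstein maps are applied. In view of (10), it therefore suffices to treat $k=1$.

Fix $z$ and use induction on $n$. If $z\in D_{n-2}$, which holds for all sufficiently negative $n$, apply (10).

Otherwise use (T1) once, or twice if $q=0$, to write $\phi_n=\chi_m\circ\Phi'$. Here $m\in\{n-1,n-2\}$, and $\Phi'$ is a nonempty composition of at most $k_*$ maps $\phi$ of level $m$.

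If $\Phi'(z)\in H_m$, then $\phi_n(z)$ lies in $D_m\cup Z_n$ and on the side of $J_n$. So it lies in $H_n\cup Z_n$. If $\Phi'(z)\notin H_m$, then (11) holds for $\Phi'$ by induction, with $\max(|z|,x_m(e))=|z|$. It passes to $\phi_n$, because $\chi_m$ is Epstein on $\Phi'(I_{n-1}(e))$. ∎

Let $R$ be large and let $|z|\le Rx_n$. Apply the Claim to $\Phi_p$ with $T=I_{n-1}$, and then apply $\psi_{n,c}$. In both alternatives, (9) shows that $\psi_{n+1,c}(z)$ sees $x_n(c)^2T_*$ at angle at least $1/(C_1R)$. Thus
$$\chi_{n+1,c}(z)\in x_n(c)\,\Omega_{1/(C_1R)},\qquad|\chi_{n+1,c}(z)|\le C\sqrt R\,x_{n+1}(c).$$
Fix $R$ with $C\sqrt R\le R$. Put $U_0(c)=D_0$ in copy $c$, and for $n\ge1$ put
$$U_n(c)=\{z:z^2\in\psi_{n,c}(U_{n-1}(\pi_nc))\},\qquad V_n(c)=\phi_{n,c}(U_{n-1}(\tau_nc)).$$
These are real-symmetric Jordan domains. Their closures meet $\mathbb R$ in $\overline{I_n(c)}$ and $\overline{J_n(c)}$. By induction $U_n\subset\{|z|\le Rx_n\}$. Hence there is $\theta>0$ such that
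$$\angle(z,I_{n-1}(c))\ge\theta\qquad\text{for all }n\ge1\text{ and }z\in\overline{U_n(c)}.\tag{12}$$

### Step 3. A complex box mapping

We show that *for large $n$, the sets $\overline{U_n(c)}$ and $\overline{V_n(c)}$ are disjoint and contained in $U_{n-1}(c)$.*

A *piece* is a set $\Psi_1\circ\dots\circ\Psi_m(\overline{U_m(e)})$, where $m\ge0$ and each $\Psi_i$ is a possibly empty composition of maps $\phi$ of level $i$. By (T1), for $i\ge2$ both $\psi_{i,c}$ and $\phi_{i,c}^2$ have the form $\psi_{1,c}\circ\Psi_1\circ\dots\circ\Psi_{i-1}$.

Let $P$ be a piece with $m\ge1$, or a set $\overline{V_n(c)}$. Its real trace lies in the closure of one domain of level $1$. By the preceding formulas, the analytic continuation of that branch of $g_1$ maps $P$ onto a piece, its *successor*. Moreover $P$ is a component of the preimage of its successor. After finitely many steps one reaches some $\overline{U_0(e)}$. Call the number of steps the *depth* of $P$.

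*Deep pieces are small.* Let $m\ge1$, and suppose $\Psi=\Psi_1\circ\dots\circ\Psi_m$ has $l$ factors $\phi$. By (1), each factor and each inclusion $I_i\subset I_{i-1}$ contracts hyperbolic length by a definite amount. So $|\Psi(I_{m-1})|\le C\rho^{m+l}$ with $\rho<1$. By (12) and (2), the piece has diameter at most $C'\rho^{m+l}$. Hence only finitely many pieces exceed any given diameter, and diameters tend to $0$ as the depth tends to infinity.

*Containment.* For $X=U_n(c)$ or $V_n(c)$, let $\Delta(X)$ be the depth of $\overline X$ minus the depth of $\overline{U_{n-1}(c)}$. At level $1$ it equals $1$. By (T1),
$$\Delta(U_{n+1}(c))=\Delta(U_n(e_p))+\sum_{i<p}\Delta(V_n(e_i)),$$
and the same formula holds for $V_{n+1}(c)$ with $q$ in place of $p$. Hence $\Delta\ge\max(1,n-1)$ at level $n$.

The sets $\overline X$ and $\overline{U_{n-1}(c)}$ share a real point. So they follow the same branches of $g_1$ until the second becomes some $\overline{U_0(e)}$. At that moment the first is a piece of depth $\Delta(X)$ that meets the closure of a domain of level $1$. For large $n$ this piece is small, so it lies in $U_0(e)$. Pulling back gives $\overline X\subset U_{n-1}(c)$.

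*Disjointness.* Let $j=\min(p,q)$. The sets $\overline{U_{n+1}(c)}$ and $\overline{V_{n+1}(c)}$ follow the same branches until one of them becomes $\overline{U_n(e_j)}$. The other is then a piece with trace in $J_n(e_j)$ and with depth greater than that of $\overline{V_n(e_j)}$.

By induction, $\overline{U_n(c)}$ and $\overline{V_n(c)}$ follow the same branches until, for some $e$, one trace lies in $\overline{I_1(e)}$ and the other in $\overline{J_1(e)}$. At that moment the two depths add up to at least $n+1$.

Suppose $\overline{U_n(c)}\cap\overline{V_n(c)}\ne\emptyset$ for infinitely many $n$. Then the resulting pairs of pieces also intersect. Along a subsequence, one piece of the pair shrinks to a real point, and the other either is constant or also shrinks to a point. The limit point lies in $\overline{I_1(e)}\cap\overline{J_1(e)}$. This set is empty by Step 1, a contradiction.

### Step 4. Deformation

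Fix a large $n$. By Step 3, $g_n$ extends to a holomorphic map
$$G:\bigcup_c\big(U_n(c)\cup V_n(c)\big)\to\bigcup_cU_{n-1}(c).$$
On each $U_{n+1}(c)$ and $V_{n+1}(c)$, the extension of $g_{n+1}$ is an iterate of $G$.

Choose $e$ and a real-symmetric annulus $\mathcal A\subset U_{n-1}(e)$ that surrounds $\overline{U_n(e)}$ and avoids the domain of $G$. Given $M$, stretch $\mathcal A$ by a real-symmetric Beltrami coefficient so that its modulus becomes $M$. Pull this coefficient back to the pairwise disjoint sets $G^{-k}\mathcal A$, and extend it by zero. The result $\mu$ is $G$-invariant, real-symmetric and even on each $U_n(c)$, and $\|\mu\|_\infty<1$.

By the measurable Riemann mapping theorem, there are quasiconformal homeomorphisms $h_c:U_n(c)\to\mathbb C_{(-1,1)}$ with coefficient $\mu$. We may take them odd, real-symmetric and increasing on $I_n(c)$. To do so, straighten onto the unit disc with $0$ fixed, rotate, and compose with $2z/(1+z^2)$.

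Conjugating all levels beyond $n$ by the maps $h_c$ gives a new tower with the same combinatorics. Its maps are $h\circ\phi\circ h^{-1}$ and $\hat h\circ\psi\circ h^{-1}$, where $\hat h(z^2)=h(z)^2$. At level $n+1$ these are univalent on $\mathbb C_{(-1,1)}$, by the invariance of $\mu$. By (T1), the whole new tower is Epstein.

Let $\pi_{n+1}c=e$. The annulus $\{z:z^2\in\psi_{n+1,c}(\mathcal A)\}$ lies in $U_n(c)$ and surrounds $I_{n+1}(c)$. An iterate of $G$ maps it two-to-one onto $\mathcal A$. So its image under $h_c$ has modulus $M/2$, and it separates $h_c(I_{n+1}(c))$ from $\mathbb R\setminus(-1,1)$.

For large $M$ this forces $\|h_c(I_{n+1}(c))\|\le s_*$. Since $s_*$ depends only on $N$, Proposition 7 applies to the new tower and gives
$$h_c(x_m(c))/h_c(x_{m-1}(c))\to0.$$
But $x_m(c)/x_{m-1}(c)$ is bounded below, and $h_c$ is quasisymmetric near $0$. This contradiction proves Proposition 8. ∎

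## 6. Proof of the Theorem

We return to the tower of $f$. By Propositions 4 and 8, both $\delta_n$ and $\eta_n$ decay exponentially. So (8) and Lemmas 5 and 6 hold at all large levels. Below, $\vartheta<1$ is a constant that may change from line to line.

**Part 1.** Put $S_n=-\log\Sigma_n$ and $m_0=3N+5$. By (8), $S_n\ge n/C$ and $S_{n'}\ge S_n-C$ for large $n\le n'$.

Let $n$ be a large non-Fibonacci level. By (8), Lemma 6(3) applies with $\delta=C\exp(-\gamma_1S_{n-m_0})$. Hence for all $n'>n$,
$$S_{n'}\ge(1+\gamma_1/6)S_{n-m_0}-C\ge(1+\gamma_1/7)S_{n-m_0}.$$
Applying this at every $(m_0+1)$-th non-Fibonacci level gives $S_n\ge\epsilon e^{\epsilon k_n}$ for some $\epsilon>0$ and all large $n$. Together with $S_n\ge n/C$ and the second inequality of (8), this proves Part 1.

**Part 2.** Let $F(b)=\sqrt{b/(1+b)}$ and $\beta=(\sqrt5-1)/2$. Then $F(\beta)=\beta$ and $\beta(1+\beta)=1$. In the coordinate $\log b$, the map $F$ is $\frac12$-Lipschitz.

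All large levels are calm. So Lemma 5(e) shows that $b_n(e)$ and $v_n(e)$ tend to $\beta$ exponentially. The same lemma then gives
$$\lambda_{n+1}(c)^2=\nu_n(e_0)\lambda_n(e_1)\,(1+O(\vartheta^n)),\qquad\nu_{n+1}(c)=\tfrac12\lambda_n(e_0)\,(1+O(\vartheta^n)).$$

Assign the number $\log(2^{n/3}\lambda_n(e))$ to $I_n(e)$, and the number $\log(2^{(n+2)/3}\nu_n(e))$ to $J_n(e)$. The two formulas say that the number of each domain is the average of the numbers of its distinct parents, up to $O(\vartheta^n)$.

By Lemma 1, a product of $3N$ consecutive averaging matrices has all entries at least $2^{-3N}$. So the difference between the largest and smallest number at level $n$ decays exponentially. The changes from one level to the next are then summable. Hence all the numbers converge to one finite limit, which is $\log A$.

**Part 3.** Suppose there are infinitely many non-Fibonacci levels. By Lemma 6, $2^NR_n=1+O(\vartheta^n)$ at calm levels. At any other level $R_n\le C$, and some $j\in[n-4,n]$ has $R_j=O(\vartheta^j)$. Each such $j$ serves at most five levels, and there are infinitely many of them. Therefore $2^{Nn}\Sigma_n\to0$.

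Let $P_n=\prod_c\lambda_n(c)$. Multiplying Lemma 5(b) over $c$ gives
$$P_{n+1}^4\le CP_n^2\prod_e\nu_n(e)^2\le C'P_n^2P_{n-1}\prod_ew_n(e)\le C''\Sigma_nP_{n-1}.$$
Thus $\tilde P_n=2^{Nn/3}P_n$ satisfies $\tilde P_{n+1}^4\le o(1)\,\tilde P_{n-1}$. It follows that $\tilde P_n$ is bounded, and then that $\tilde P_n\to0$. This is the first assertion.

Now let $f$ be synchronous. Use bars for maxima over the copies, and put $Y_n=\bar u_n^2\bar w_n$. At a given level, either Lemma 5(c) applies to all $c$, or Lemma 5(d) does. In both cases
$$Y_{n+1}\le C\lambda_n\bar u_n\bar w_n\le C\bar b_nY_n.$$
Consider a non-Fibonacci level $n$. If $q=0$, then $p\ge2$, and this bound gains a factor $O(\vartheta^n)$. If $q\ge1$, then $\bar b_{n+1}=O(\vartheta^n)$ by Lemma 5(a). So one of the ratios $Y_{n+1}/Y_n$ and $Y_{n+2}/Y_{n+1}$ is $O(\vartheta^n)$.

At every large level, Lemma 5(a) gives $\bar b_{n+1}\le F(\bar b_n)+O(\vartheta^n)$. The map $F$ is increasing, with $F'\le\frac12$ on $[\beta,1]$. Hence $\bar b_n\le\beta+O(\vartheta^n)$. At a calm level, Lemma 5(e) therefore gives
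$$Y_{n+1}\le\tfrac12\,\bar b_n(1+\bar b_{n+1})\,(1+O(\vartheta^n))\,Y_n\le\tfrac12(1+O(\vartheta^n))\,Y_n.$$
The counting used for $\Sigma_n$ now shows that $2^nY_n\to0$.

Finally, Lemma 5(b) and $\lambda_n\le\bar u_n$ give
$$\lambda_{n+1}^4\le C\lambda_n^2\bar\nu_n^2\le C'\lambda_n^2\bar w_n\lambda_{n-1}\le C'Y_n\lambda_{n-1}.$$
As before, this implies $2^{n/3}\lambda_n\to0$. ∎

The Corollary follows from Parts 2 and 3, since maps in $\mathscr G$ are $C^3$ and synchronous.
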